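\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pv}{{\mathcal P}_{\bf v}}
\newcommand{\Pu}{{\mathcal P}_{\bf u}}
\newcommand{\T}{{\rm T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\def\proof{\paragraph{Proof.}}

\title{A short proof that the second evolute map\\ of polygons has double spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taking the evolute twice is a linear transformation of the space of $n$-gons in $\R^m$ with prescribed side directions. A theorem of Fuchs and Tabachnikov says that, on the image of the evolute map, this transformation is the direct sum of a matrix and its transpose, so that its non-zero eigenvalues have even multiplicities, and that generically these multiplicities equal 2. We deduce the block form from one summation by parts and the fact that a skew-symmetric matrix has even rank. The generic multiplicity comes from one explicit family of side directions.
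\end{abstract}

\section{Introduction}\label{intro}

A polygon in $\R^m$ has a discrete osculating sphere at each run of $m+1$ consecutive vertices, and the centers of these spheres form a new polygon, its evolute. After two such steps the sides return to their original directions. This gives a linear self-map $\E^2$ of the space $\Pv$ of $n$-gons with side directions ${\bf v}=(v_1,\dots,v_n)$, taken modulo translations.

The main result of D. Fuchs and S. Tabachnikov about this map is Theorem 4 of \cite{FuTa}: for a generic $\bf v$, the restriction of $\E^2$ to the image of $\E$ is conjugate to a matrix $A\oplus A^\T$, and the multiplicity of each non-zero eigenvalue of $\E^2$ is even and, generically, equal to 2. The planar case goes back to \cite{AFITT}, and the case $n=m+2$ to E. Tsukerman \cite{Tsu}. The purpose of this note is to give a simpler proof.

The only earlier proof in all dimensions that we know of is the original one. It first finds the generic rank of $\E$, by way of fixed points of isometries, existence of involutes, and a Lefschetz number. It then constructs a non-degenerate pairing for which $\E$ is anti-self-adjoint, and obtains from these ingredients a symplectic form, distinguishing two cases by the parity of $n-m$. The block form itself is imported from the classification of skew-Hamiltonian matrices in \cite{FMMX}. Other proofs of that block form, such as \cite{Wat}, replace only this last step.

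Our proof needs neither the rank of $\E$, nor a symplectic form, nor a structure theorem beyond the ordinary Jordan form. We describe a polygon by its side lengths and its evolute by the positions of the perpendicular bisectors. In these coordinates the two evolute maps are given by skew-symmetric $n\times n$ matrices $S$ and $B$ (Theorem \ref{matrix}). Then all the matrices $(BS-\lambda I)^kB$ are skew-symmetric and have even rank, which says precisely that the Jordan blocks of $\E^2$ on the image of $\E$ come in pairs (Theorem \ref{double}). Neither map has to be inverted, so the argument is the same for all $m$ and $n$, and it applies whenever the evolute is defined.

The proof in \cite{FuTa} does not bound the multiplicities from above. To cover the whole statement, we also prove that generically they equal 2 (Theorem \ref{two}). Theorems \ref{double} and \ref{two} together contain Theorem 4 of \cite{FuTa}.

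Two of the ideas are borrowed. The skew-symmetry of the evolute map was discovered in \cite{FuTa}, and our summation by parts is a condensed form of the calculations in Section 2.6 there; the preliminary Section \ref{defs} below also follows \cite{FuTa}. The doubling of the spectrum of a product of two skew-symmetric matrices is classical, see \cite{St,Dr,Fr}. So is the use of the parity of the rank: R. Thompson \cite[Lemma 1]{Th}, following H. Freudenthal, treats invertible diagonalizable products in this way. What we add is the explicit factorization, which lets this argument bypass the other steps of \cite{FuTa}, and the proof of Theorem \ref{two}. No result of the cited papers is assumed below.

\section{Polygons}\label{polygons}

Let $m\ge2$ and $n\ge m+2$; sides and vertices are numbered modulo $n$. Call a sequence ${\bf v}=(v_1,\dots,v_n)$ of vectors in $\R^m$ {\it regular} if every $m$ cyclically consecutive vectors form a basis. This is the standing genericity assumption on spherical polygons in \cite{FuTa}. Only the lines spanned by the $v_i$ matter for the polygons and their evolutes, so we do not require unit length.

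Let $\Pv$ be the space of polygons ${\bf P}=(P_1,\dots,P_n)$, modulo translations, such that
$$P_i-P_{i-1}=x_iv_i,\qquad x_i\in\R .$$
We identify $\bf P$ with the vector $x$, and $\Pv$ with the subspace $\{\sum x_iv_i=0\}$ of $\R^n$. Its dimension is $d=n-m$.

\subsection{The first and second evolutes: definitions}\label{defs}

The {\it $i$-th bisector} of $\bf P$ is the hyperplane through $\frac12(P_{i-1}+P_i)$ orthogonal to $v_i$. The {\it evolute} ${\bf Q}=\E({\bf P})$ has for its vertex $Q_i$ the common point of the bisectors numbered $i,\dots,i+m-1$. This point is equidistant from $P_{i-1},\dots,P_{i+m-1}$.

Let $u_i$ be a unit vector orthogonal to $v_i,\dots,v_{i+m-2}$. The points $Q_{i-1}$ and $Q_i$ both lie on the bisectors $i,\dots,i+m-2$, so $Q_i-Q_{i-1}$ is a multiple of $u_i$. Thus we have a map $\E\colon\Pv\to\Pu$. The sequence $\bf u$ is again regular: since $u_i\cdot v_{i-1}\ne0$ for all $i$, the matrix $[u_{i+a}\cdot v_{i+b-1}]_{a,b=0}^{m-1}$ is triangular with non-zero diagonal entries.

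Hence every ${\bf Q}\in\Pu$ has an evolute $\bf R$. We number its vertices so that $R_j$ lies on the bisectors $j-m+2,\dots,j+1$ of $\bf Q$. By the choice of $\bf u$,
\begin{equation}\label{perp}
v_j\perp u_{j-m+2},\dots,u_j .
\end{equation}
The vector $R_j-R_{j-1}$ is orthogonal to the same $m-1$ independent vectors, so it is a multiple of $v_j$. This defines $\E\colon\Pu\to\Pv$ and the composition $\E^2\colon\Pv\to\Pv$.

\subsection{The matrix of the second evolute transformation}\label{matrices}

For $h\in\R^n$, let $L_ih\in\R^m$ be the solution of the system
\begin{equation}\label{system}
v_j\cdot L_ih=h_j,\qquad j=i,\dots,i+m-1 .
\end{equation}
Thus $L_i$ is an $m\times n$ matrix. As above, the $i$-th side of the polygon $Lh=(L_1h,\dots,L_nh)$ is a multiple of $u_i$. Conversely, every polygon $\bf Q$ with this property equals $Lh$ for $h_j=v_j\cdot Q_j$, because (\ref{perp}) gives $v_j\cdot Q_{j-m+1}=\dots=v_j\cdot Q_j$.

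Consider two skew-symmetric $n\times n$ matrices:
$$
S=\frac12\Bigl[\sgn(i-j)\,v_i\cdot v_j\Bigr]_{i,j=1}^n,\qquad
B=\frac12\sum_{j=1}^n\left(L_j^\T L_{j+1}-L_{j+1}^\T L_j\right).
$$

\begin{theorem}\label{matrix}
For $x\in\Pv$ and $h\in\R^n$, one has $\E(x)=L(Sx)$ and $\E(Lh)=Bh$. Consequently, $\E^2$ is the restriction of $BS$ to $\Pv$, and $\E(\Pu)$ is the column space of $B$.
\end{theorem}

\proof
Place the vertex $P_0=P_n$ at the origin. Then $P_{i-1}=\sum_{j<i}x_jv_j$ and $P_i=-\sum_{j>i}x_jv_j$ for $1\le i\le n$. Hence the $i$-th bisector consists of the points $z$ with
$$v_i\cdot z=\tfrac12\,v_i\cdot(P_{i-1}+P_i)=(Sx)_i,$$
which is the first formula.

Now let ${\bf Q}=Lh$, ${\bf R}=\E({\bf Q})$, and $R_j-R_{j-1}=y_jv_j$. Take any $g\in\R^n$ and put $G_j=L_jg$, so that $g_j=G_j\cdot v_j$. Summing by parts,
$$g\cdot y=\sum_j G_j\cdot(R_j-R_{j-1})=\sum_j(G_j-G_{j+1})\cdot R_j .$$
The vector $G_j-G_{j+1}$ is a multiple of $u_{j+1}$, and $R_j$ lies on the $(j+1)$-st bisector of $\bf Q$. Therefore $R_j$ may be replaced in the last sum by $\frac12(Q_j+Q_{j+1})$. The terms $G_j\cdot Q_j$ cancel, and we get
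$$g\cdot y=\frac12\sum_j\left(G_j\cdot Q_{j+1}-G_{j+1}\cdot Q_j\right)=g\cdot Bh .$$
Since $g$ is arbitrary, $y=Bh$.
\proofend

\subsection{Doubling of the spectrum}\label{doubling}

\begin{theorem}\label{double}
For every regular $\bf v$, the restriction of $\E^2$ to $W=\E(\Pu)$ has, in a suitable real basis, a matrix of the form
$\left[\begin{array}{cc}A&0\\0&A^\T\end{array}\right]$.
All non-zero eigenvalues of $\E^2\colon\Pv\to\Pv$ have even multiplicities.
\end{theorem}

\proof
A product $BSB\cdots SB$ is a palindrome with an odd number of skew-symmetric factors, so it is skew-symmetric. Hence, for all $\lambda\in\C$ and $k\ge0$, the matrix $(BS-\lambda I)^kB$ is skew-symmetric, and its rank $\rho_k$ is even. By Theorem \ref{matrix}, $\rho_k$ is the rank of $(\E^2-\lambda I)^k$ on the complexification of $W$. So, for $k\ge1$, the number of Jordan blocks of $\E^2|_W$ of size $k$ with eigenvalue $\lambda$, which equals $\rho_{k-1}-2\rho_k+\rho_{k+1}$, is even. Thus the real Jordan form of $\E^2|_W$ can be arranged as $A\oplus A$, and this is conjugate to $A\oplus A^\T$, since every real square matrix is conjugate to its transpose.

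Finally, $BS$ maps $\R^n$ into $W$, so it has the same non-zero eigenvalues, with the same multiplicities, on the three spaces $W\subset\Pv\subset\R^n$.
\proofend

\begin{remark}\label{swap}
{\rm By (\ref{perp}), the roles of $\bf v$ and $\bf u$ are symmetric up to a shift of indices. So the theorem also applies to the restriction of $\E^2$ to the other image, $\E(\Pv)\subset\Pu$.}
\end{remark}

\subsection{The generic multiplicity}\label{generic}

Put $r=\lfloor d/2\rfloor$.

\begin{theorem}\label{two}
For an open dense set of regular $\bf v$, the map $\E^2\colon\Pv\to\Pv$ has exactly $r$ distinct non-zero eigenvalues, each of multiplicity $2$.
\end{theorem}

\proof
For a square matrix $M$, let $H(M)=\det\,[\tr M^{a+b}]_{a,b=1}^r$. Suppose that $M$ has $s\le r$ distinct non-zero eigenvalues $\mu_1,\dots,\mu_s$. Then $[\tr M^{a+b}]=VNV^\T$, where $V=[\mu_k^a]$ is an $r\times s$ Vandermonde matrix and $N$ is the diagonal matrix of the multiplicities. Hence $H(M)\ne0$ if and only if $s=r$.

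By Theorem \ref{double}, for $M=BS$ one has $s\le r$, and $s=r$ forces all the multiplicities to be 2. Since $H(BS)$ is a rational function of the coordinates of $v_1,\dots,v_n$, it suffices to show that it is not identically zero.

For $0<\delta<1$ and $\varepsilon>0$, take
$$
v_j=\left(1,\delta^j,\delta^{2j},\dots,\delta^{(m-2)j},\,\varepsilon j\right),\quad 1\le j<n,\qquad v_n=e=(0,\dots,0,1)
$$
(for $m=2$ this reads $v_j=(1,\varepsilon j)$). Let $f(z)=\prod_{l=0}^{m-2}(z-\delta^l)=\sum_{k=0}^{m-1}c_kz^k$. Then $f'(1)\ne0$ and
\begin{equation}\label{relation}
\sum_k c_kv_{i+k}=\varepsilon f'(1)\,e,\qquad 1\le i\le d .
\end{equation}
For $d<i\le n$, the vector $e$ is itself one of $v_i,\dots,v_{i+m-1}$. So the span of any $m$ consecutive vectors contains $e$. Also, any $m-1$ of the vectors $v_1,\dots,v_{n-1}$ are independent modulo $e$ (Vandermonde). Hence $\bf v$ is regular.

By (\ref{system}) and (\ref{relation}), the last coordinate of $\varepsilon L_ih$ equals $\sum_k c_kh_{i+k}/f'(1)$ for $1\le i\le d$, and $\varepsilon h_n$ for $d<i\le n$. Substituting this into (\ref{system}), we see that the other coordinates of $L_ih$ solve a fixed invertible Vandermonde system whose right-hand side is bounded as $\varepsilon\to0$; so they stay bounded.

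Let first $\varepsilon\to0$ and then $\delta\to0$. Since $f(z)\to z^{m-1}-z^{m-2}$, we obtain
$$
\varepsilon L_ih\to\begin{cases}(Dh)_i\,e,&1\le i\le d,\\ 0,&d<i\le n,\end{cases}
\qquad\text{where}\quad (Dh)_i=h_{i+m-1}-h_{i+m-2}.
$$
Here $D$ is a $d\times n$ matrix with zero last column. It follows that $\varepsilon^2B\to D^\T KD$, where $K$ is the $d\times d$ matrix with $K_{i,i\pm1}=\pm\frac12$ and zeros elsewhere. At the same time, $v_j\to(1,0,\dots,0)$ for $j<n$, so $S$ tends to a matrix $S_0$ whose entries with $i,j<n$ are $\frac12\sgn(i-j)$. Hence
$$
(DS_0D^\T)_{ij}=\sgn(i-j)-\tfrac12\sgn(i-j-1)-\tfrac12\sgn(i-j+1)=-K_{ij}.
$$
Therefore $\tr(\varepsilon^2BS)^p\to\tr(D^\T KDS_0)^p=\tr(-K^2)^p$ for all $p\ge1$, and
$$\varepsilon^{2r(r+1)}H(BS)=H(\varepsilon^2BS)\to H(-K^2).$$

For $\theta=\pi k/(d+1)$, $k=1,\dots,d$, the vector with coordinates $(\sqrt{-1})^j\sin j\theta$ is an eigenvector of $K$ with eigenvalue $\sqrt{-1}\cos\theta$. So the eigenvalues of $-K^2$ are the numbers $\cos^2\theta$, which take exactly $r$ distinct non-zero values. Thus $H(-K^2)\ne0$, and $H(BS)$ is not identically zero.
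\proofend

\begin{remark}
{\rm The generic rank of the evolute map, which is an input of the proof in \cite{FuTa}, is now a consequence: $\dim W$ is even and, generically, lies between $2r$ and $d$, so it equals $2r$.}
\end{remark}

\begin{remark}
{\rm As noted in \cite{FuTa}, the block form explains the behavior of polygons with few sides. If $n\le m+3$, then $A$ has size at most 1, and $\E^2$ is scalar on the image of $\E$. For $n=m+2$, generically $W=\Pv$, so $\E^2({\bf P})$ is homothetic to $\bf P$ (see \cite{Tsu}). For $n=m+3$, Remark \ref{swap} shows that $\E^3({\bf P})$ is a multiple of $\E({\bf P})$ (Theorem 3 of \cite{FuTa}).}
\end{remark}

\end{document}
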